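\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Err}{\mathcal E}
\begin{document}

\title{Errors in Metropolis simulations using shift register generators that survive the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the systematic error that a shift register generator with lags $p>q$ causes in sequential single spin Metropolis updating, in the limit where the lags and the volume $V$ grow together. The result holds for the weakly coupled Blume-Capel model and for the Ising model at all temperatures above the critical one. Averages come out correctly, but fluctuations can follow a Gaussian law with the wrong covariance, for which we give an exact formula. Among volumes $V=aq+bp$, errors are possible if and only if $V$ is a power of two times $p$, $q$ or $p-q$. They decay neither with the volume nor with the lag. They break spin reversal symmetry in the Blume-Capel model and bias the specific heat of the Ising model. In an exactly solvable case the susceptibility is $15.5\%$ too small for one sign of the field and $7.8\%$ too large for the other.
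\end{abstract}

\section{Introduction}

Generalized feedback shift register (GFSR) generators,
\begin{equation}\label{rng}
X_n=X_{n-p}\oplus X_{n-q}\qquad(p>q,\quad \oplus=\text{bitwise exclusive-or}),
\end{equation}
have been under suspicion since Ferrenberg, Landau and Wong \cite{FLW} showed that R250, the case $(p,q)=(250,147)$, biases cluster simulations. Schmid and Wilding \cite{SW} then found that local updating is vulnerable too. Their Metropolis simulation of the tricritical Blume-Capel model on 500 sites gave a magnetisation distribution with a $20\%$ asymmetry. They attributed this to the triplet $(X_n,X_{n-q},X_{n-p})$, saw it only when the volume was a multiple of the lag, and found nothing similar in the Ising and Potts models.

Later work explained several parts of this picture. Heuer, D\"unweg and Ferrenberg \cite{HDF} calculated the triplet average. Ziff \cite{Ziff} stressed that (\ref{rng}) is not invariant under complementing all bits. The bias of a directed random walk was calculated in \cite{SHB}, and a mechanism for the failure of cluster algorithms was given in \cite{MB}. For the Wolff algorithm, Shchur and Bl\"ote \cite{SB} found that the errors fall off as powers of the lattice size and the lag, although they cautioned that this decay might eventually end. Resonances between lattice size and generator also occur for congruential generators \cite{OS}. We know of no earlier calculation of the error for local updating of an interacting spin system, and no proof that it persists in large systems.

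In this paper we give both. We show that a resonant simulation behaves like a stack of individually perfect simulations, each driven by a linear transform of the numbers that drive the previous one. Correlations between these layers add a term of order $V$ to the covariances of extensive observables. This extends \cite{SW} in three ways. The error is proved to persist for arbitrarily long lags and large volumes. The condition for it is determined: $V=4p$ is resonant, but $V=3p$ is not. Finally, it needs no tricritical point and affects the Ising model as well. Our results concern the one-phase region and do not cover the tricritical point itself.

The algebra behind the calculation is that of Ledrappier's three-dot system \cite{Led}, in which the role of powers of two is well known \cite{ABB}; central limit theorems for that system appear in \cite{CC}. We also use coupling from the past \cite{PW,BS} and an argument of Martinelli and Olivieri \cite{MO}.

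\section{Results}

Squaring is additive modulo 2, so the triplet in (\ref{rng}) is the first of a family \cite{Golomb}:
\begin{equation}\label{frob}
X_n=X_{n-2^kp}\oplus X_{n-2^kq},\qquad k=0,1,2,\dots
\end{equation}
We treat each word $X_n$ as the infinite binary expansion of a number in $[0,1)$, and seed the generator with $p$ independent uniform words. Rounding and poor seeding therefore play no part. The recursion is invertible, so any $p$ consecutive words are independent and uniform.

We consider the Blume-Capel model, with the temperature absorbed into the couplings:
\[
\mathcal H=-KB-hM+\Delta Q,\qquad B=\sum_{\langle ij\rangle}s_is_j,\quad M=\sum_is_i,\quad Q=\sum_is_i^2 .
\]
Here $s_i=0,\pm1$ and $K\ge0$. The lattice is $\Z^d$ with a symmetric generating set $\mathcal N$ of $z$ neighbour vectors, which includes the hypercubic and FCC lattices. Boundary conditions are helical. Thus, with $\iota(x)=x_1+Lx_2+\dots+L^{d-1}x_d$, site $i$ interacts with the sites $i+\iota(e)\bmod V$ for $e\in\mathcal N$. We write $e>0$ when $\iota(e)>0$, and $|x|$ for the maximum norm.

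Update $n$ acts on site $n\bmod V$ and uses the pair of words $W_n=(X_{2n},X_{2n+1})$. Let $\beta_n$ be the leading bit of $X_{2n}$, and put $\sigma_n=(-1)^{\beta_n}$ and $U_n=X_{2n+1}$. The value $s+\sigma_n\pmod 3$ is proposed, and is accepted if $U_n<e^{-\delta\mathcal H}$. We allow $\Delta=-\infty$. This is the Ising model with the trial spin $-\sigma_n$ drawn from $\pm1$.

Relative to a given update $n$, label update $n+\iota(x)+tV$ by $(x,t)$. The spin $s(x,t)$ it produces is a function of $W(x,t)$ and of the $z+1$ \emph{parents}
\[
s(x,t-1),\qquad s(x+e,t)\quad(e<0),\qquad s(x+e,t-1)\quad(e>0).
\]
Run this recursion in the box $B_R=\{|x|\le R,\ -R<t\le R\}$ with truly independent words, assigning arbitrary spins outside. A spin is \emph{determined} if it does not depend on that assignment. Let $\psi(R)$ be the probability that $s(0,0)$ is not determined.

We make two assumptions. The first concerns only the ideal algorithm. The second excludes accidental relations among the sizes.
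\begin{itemize}
\item[(F)] $\psi(R)$ decays faster than any power of $R$.
\item[(N)] We take $p\to\infty$ with $V\asymp L^d\asymp p$ and with $q/p$ converging in $(0,1)$. For some $\eta>0$, the numbers $1,L,\dots,L^{d-1},q,p$ satisfy no nontrivial integer linear relation with coefficients bounded by $p^\eta$. Either $V=aq+bp$ with fixed integers $a,b$ (\emph{commensurate} case), or there is still no such relation when $V$ is added to the list (\emph{incommensurate} case).
\end{itemize}
The condition on $q$ is generic. If $\eta<1/(d+2)$, a relation must involve $q$ and so fixes it, and there are only $o(p)$ choices of coefficients. Condition (F) is verified in Proposition~\ref{forget}.

Call $V$ \emph{resonant} in the following three cases, where $k\ge0$:
\begin{equation}\label{res}
V=2^kp,\ \ \theta=\frac qp;\qquad V=2^kq,\ \ \theta=\frac pq;\qquad V=2^k(p-q),\ \ \theta=-\frac q{p-q}.
\end{equation}
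We also write $\theta$ for its limit. In each case (\ref{frob}) gives
\begin{equation}\label{layer}
W_{n-\theta V}=W_n\oplus W_{n-V}.
\end{equation}
So the sites a distance $\theta V$ back are driven by the transformed words
\[
(\Phi W)(x,t)=W(x,t)\oplus W(x,t-1).
\]

Now let $W$ be a truly independent field on $\Z^{d+1}$. Each \emph{layer} $\Phi^rW$ is again such a field, and by (F) it determines all spins almost surely. Let $F$ and $G$ be the sums over all sites of local functions $f$ and $g$ of the spins. Write $f_{x,t}[W]$ for $f$ evaluated around $(x,t)$ on the spins determined by $W$, and define
\[
C_r(F,G;\tau)=\sum_{x\in\Z^d}\Cov\big(f_{0,0}[W],\,g_{x,\tau}[\Phi^rW]\big),\qquad \Gamma(F,G)=C_0(F,G;0).
\]

\begin{theorem}\label{main}
Assume (F) and (N). Start from any configuration and measure finitely many observables $F,G,\dots$ after at least $p^\eta$ sweeps.
\begin{itemize}
\item[(i)] The mean of $F$ differs from its Boltzmann mean $\langle F\rangle$ by less than any inverse power of $V$.
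\item[(ii)] The variables $V^{-1/2}(F-\langle F\rangle)$ converge jointly, together with their covariances, to a centred Gaussian with covariance $\Gamma+\Err$. The correct Boltzmann limit is $\Gamma$. If $V$ is not resonant then $\Err=0$. If $V$ is resonant then, with $\Lambda(y)=\max(1-|y|,0)$,
\begin{equation}\label{err}
\Err(F,G)=\sum_{r\ge1}\sum_{\tau\in\Z}\Lambda(\tau-r\theta)\,\big[C_r(F,G;\tau)+C_r(G,F;\tau)\big].
\end{equation}
\item[(iii)] The histogram of these variables over $N$ consecutive sweeps of a single run converges weakly, in probability, to the same Gaussian when $V\to\infty$ and then $N\to\infty$.
\end{itemize}
\end{theorem}

The next result shows that the error is present at every resonance.

\begin{theorem}\label{size}
Assume (N), and let $V$ be resonant.
\begin{itemize}
\item[(a)] Let $K=0$ and $\Delta=-\infty$. Put $\alpha=e^{-2|h|}$, $\mu=(1-\alpha)/2$ and
\[
Z=\sum_{r\ge1}\sum_{\tau\in\Z}\Lambda(\tau-r\theta)\,\mu^{r+|\tau|}.
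\]
Then the relative error of the susceptibility is
\begin{equation}\label{chi}
\frac{\Err(M,M)}{\Gamma(M,M)}=
\begin{cases}
-2\alpha Z,& h<0,\\[2pt]
\big[(1+\alpha)^2-2\big]Z/\alpha,& 0<h\le\tfrac12\ln2 .
\end{cases}
\end{equation}
The error is continuous in $K$ and $\varepsilon=e^\Delta$ near $K=\varepsilon=0$, so it persists in the interacting model.
\item[(b)] Let $\lambda=K+|h|+\varepsilon\to0$. Up to $O(\lambda^2\log^c(1/\lambda))$, where $c$ is a constant,
\begin{equation}\label{first}
\Err(M,Q)=\tfrac12\Lambda(\theta)\,\varepsilon,\qquad
\Err(M,M)=2\Lambda(\theta)\,h,\qquad
\Err(B,B)=-z\Lambda(\theta)\,K .
\end{equation}
\end{itemize}
\end{theorem}

For $V=2^kp$ these statements have the following consequences.
\begin{itemize}
\item Take the R250 ratio $\theta=147/250$ and $|h|=\frac12\ln2$. Summing over $r$ gives $Z=0.1398+0.0136+0.0017+\dots\approx0.155$. The susceptibility is multiplied by $1-Z\approx0.845$ for $h<0$ and by $1+Z/2\approx1.078$ for $h>0$. Symmetry requires the two values to be equal.
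\item At $h=0$, symmetry requires $\Gamma(M,Q)=0$, whereas $\Err(M,Q)>0$ for small $\varepsilon>0$ and $K=O(\varepsilon)$. The joint distribution $P(M,Q)$ of the Blume-Capel model thus remains asymmetric in the limit.
\item Since $\Gamma(B,B)\to z/2$ as $\lambda\to0$, the zero-field Ising specific heat $K^2\Var(B)/V$ is multiplied by $1-2(1-q/p)K+o(K)$.
\end{itemize}
We now prove the two theorems, beginning with the generator.

\paragraph{Relations among the words.}
Associate with a finite set of indices the Laurent polynomial $P=\sum_j\xi^{-j}$ over $\mathbb F_2$, and put $\omega=1+\xi^q+\xi^p$. Reduction modulo $\omega$ expresses the exclusive-or of these words through $p$ consecutive ones. The exclusive-or therefore vanishes identically if $\omega$ divides $P$, and is uniform otherwise. A finite family of words is independent precisely when it satisfies no such relation.

\begin{lemma}\label{lift}
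Let $\mathcal C$ be a finite set of integers and $J\ge1$. Suppose that the numbers $c+jq+kp$ with $c\in\mathcal C$ and $|j|,|k|\le2J+1$ are distinct. Let $P=\sum_c\xi^cP_c(\xi^q,\xi^p)$, where the exponents in the Laurent polynomials $P_c(u,v)$ have modulus at most $J$. Suppose that the exponents of $P$ lie in an interval of length $Jq$. Then $\omega$ divides $P$ if and only if $P_c(1+v,v)=0$ for every $c$.
\end{lemma}

\begin{proof}
The last condition says that $1+u+v$ divides each $P_c$, which is clearly sufficient. Conversely, let $P=\omega P'$ and expand $P'=P\sum_{i\ge0}(\xi^q+\xi^p)^i$ as a Laurent series. The exponents of $P'$ do not exceed the largest exponent of $P$. Each is therefore an exponent of $P$ plus $jq+kp$ with $0\le j,k\le J$. Hence $P'=\sum_c\xi^cP'_c(\xi^q,\xi^p)$, with exponents of modulus at most $2J$ in $P'_c$. By distinctness we may compare coefficients, and obtain $P_c=(1+u+v)P_c'$.
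\end{proof}

\begin{lemma}\label{boxes}
Assume (N). There is a constant $A\ge2$ such that, for $R=o(p^\eta)$ and large $p$:
\begin{itemize}
\item[(a)] the words in the box $B_R$ around any update are independent;
\item[(b)] if $|n-n'|\le V$, the boxes around $n$ and $n'$ are independent of each other unless
\begin{equation}\label{pairs}
n'-n=\iota(x)+(\tau-r\theta)V,\qquad |x|,|\tau|,|r|\le AR,
\end{equation}
with $x\in\Z^d$ and $\tau,r\in\Z$. The term in $r$ is absent when $V$ is not resonant.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first the commensurate case. Put $u=\xi^q$, $v=\xi^p$ and $T=\xi^{2V}=(u^av^b)^2$. Word $j\in\{0,1\}$ at $(x,t)$ in the box around $n$ corresponds to $\xi^{-2n}\xi^cT^{-t}$, where $c=-2\iota(x)-j$. Let $\mathcal C_1$ be the set of these $c$. Take $J$ to be a large constant times $R$, so that the size conditions of Lemma~\ref{lift} hold for any subset of the two boxes.

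After the substitution $u=1+v$, $T$ is a nonconstant rational function of $v$. No nonzero Laurent polynomial in $T$ then vanishes. Lemma~\ref{lift} applies to $\mathcal C_1$ by (N), and gives (a).

For (b), put $D=2(n-n')$. A relation between the boxes has the form
\[
\omega\ \Big|\ \sum_{c\in\mathcal C_1}\xi^c\big[g_c(T)+\xi^Dh_c(T)\big].
\]
If the numbers $c+jq+kp$ built from $\mathcal C_1$ and from $D+\mathcal C_1$ are all distinct, Lemma~\ref{lift} forces $g_c=h_c=0$. Otherwise
\[
D=c_0+j_0q+k_0p,\qquad c_0\in\mathcal C_1-\mathcal C_1,\quad |j_0|,|k_0|\le4J+2 .
\]
By (N) we may then apply Lemma~\ref{lift} to $\mathcal C_1\cup(c_0+\mathcal C_1)$, with $7J$ in place of $J$. This gives $g_c(T)=Yh_{c-c_0}(T)$, where $Y=(1+v)^{j_0}v^{k_0}$. A nontrivial relation thus requires $Y=\varrho(T)$ for some rational function $\varrho$ over $\mathbb F_2$.

Work on the projective line over the algebraic closure of $\mathbb F_2$. All zeros and poles of $T$ and $Y$ lie in $\{0,1,\infty\}$. If $\varrho$ has no zero or pole outside $\{0,\infty\}$, then $Y=T^{-\tau}$ for some integer $\tau$.

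Suppose instead that $\varrho$ has a zero or pole at $\gamma\ne0,\infty$. The fibres of $T$ over $0$, $\infty$ and $\gamma$ are nonempty, disjoint and contained in $\{0,1,\infty\}$, so each is a single point. Having one zero and one pole, $T$ equals $\nu^m$ with $m\ge1$ and $\nu$ one of $v^{\pm1}$, $u^{\pm1}$, $(v/u)^{\pm1}$. The remaining point is mapped to $1$, so $\gamma=1$. The equation $\nu^m=1$ has a single solution only if $m$ is a power of two. Since $T$ is a square and $V>0$, we are in one of the cases (\ref{res}). Moreover $Y=T^{-\tau}(1+T)^r$, and $1+T=(1+\nu)^m$ is the monomial in $u,v$ that represents $\xi^{2\theta V}$.

The functions $v$ and $1+v$ are multiplicatively independent. In both cases it follows that $j_0q+k_0p=2(r\theta-\tau)V$, with $|r|,|\tau|=O(R)$ and with $r=0$ in the first case. Since $D$ is even, so is $c_0$. Hence $c_0=-2\iota(x)$ with $|x|\le2R$, which is (\ref{pairs}).

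In the incommensurate case, include the term $-2tV$ in $c$. The same argument applies with $g_c,h_c\in\mathbb F_2$. It forces $Y=1$, so $D=c_0$, which is (\ref{pairs}) without the term in $r$.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
We allow $f$ to depend on finitely many spins $s(x,t)$, possibly at different times, lying within distance $R_0$ of the origin. Let $f^{(R)}$ be its value when the recursion is run in $B_R$ with all outside spins equal to $+1$. With independent words, any two of $f$, $f^{(R)}$ and $f^{(R+1)}$ differ with probability at most $C\psi(R-R_0)$. Here and below $C$ denotes a constant.

\emph{Convergence of the series.} Let $\varphi$ and $\chi$ be functions of the words in $B_R$. A linear relation between $W$ on $B_R$ and $\Phi^rW$ on $(x,\tau)+B_R$ requires, at some common site, an identity $g(T)=T^{-\tau}(1+T)^rh(T)$. Here $T$ is the backward time shift, and $g,h$ are nonzero with exponents in $[-R,R]$. This forces $|x|,|\tau|,r\le2R$. Therefore
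\[
\sum_{x,\tau,\,r\ge0}\big|\Cov(\varphi_{0,0}[W],\chi_{x,\tau}[\Phi^rW])\big|\le(4R+1)^{d+2}\|\varphi\|_2\|\chi\|_2 .
\]
Apply this to the increments $f^{(R+1)}-f^{(R)}$ and those of $g$. By (F), the sum of the $C_r(F,G;\tau)$ over $r$ and $\tau$ converges absolutely, even without the weights $\Lambda$. It is also the limit of its truncated versions.

\emph{Truncation of the simulation.} Put $R_*=\lfloor p^{\eta/2}\rfloor$. Whether a spin is determined depends only on the words in its box. By Lemma~\ref{boxes}(a), the simulated value $f_n$ at update $n$ therefore equals $f_n^{(R_*)}$ except with probability $C\psi(R_*-R_0)$. This holds however the outside spins are correlated with the generator.

Let $I$ be a set of updates in one sweep, and let $\varphi$ depend on the words in $B_R$, with $R\le R_*$. Lemma~\ref{boxes}(b) gives
\begin{equation}\label{var}
\Var\sum_{n\in I}\varphi_n\le CR^{d+2}\,|I|\,\|\varphi\|_2^2 .
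\end{equation}
Summing over increments, the standard deviation of $\sum_{n\in I}(f_n-f_n^{(R)})$ is at most
\begin{equation}\label{tail}
C|I|^{1/2}\sum_{j\ge R}j^{(d+2)/2}\psi(j-R_0)^{1/2}+CV\psi(R_*-R_0)^{1/2}.
\end{equation}
After division by $V^{1/2}$, this tends to zero when $V\to\infty$ and then $R\to\infty$.

The observable $F$ is the sum of $f_n$ over a sweep, apart from $O(L^{d-1})$ terms at the helical seam. In those terms some spins belong to an adjacent sweep. They are local functions of finitely many types, so by (\ref{var}) and (\ref{tail}) their sum has variance $o(V)$.

All of this also applies to an ideal simulation, with $r=0$ in (\ref{pairs}). If the ideal simulation starts in the Boltzmann distribution, it stays there. Every truncated term has the same mean in the two simulations. The means of $F$ therefore differ by at most $CV\psi(R_*-R_0)$, which proves (i).

\emph{Covariances.} Fix $R$. Only the pairs (\ref{pairs}) contribute to the covariance of the truncated sums, and by (N) different $(x,\tau,r)$ give different $n'-n$. The number of such pairs within a sweep is
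\[
\max(V-|n'-n|,0)=V\Lambda(\tau-r\theta)+o(V).
\]
For $r\ge0$, iterating (\ref{layer}) shows that the words around $n'$ are those of $\Phi^rW$ around $(x,\tau)$. The words $W$ involved are independent, by Lemma~\ref{boxes}(a) for a larger box. For $r<0$, interchange $n$ and $n'$. The terms with $r=0$ sum to the truncated $\Gamma$, and the rest to the truncated (\ref{err}). Now let $R\to\infty$, using (\ref{tail}). The ideal simulation has only the terms with $r=0$, so $\Gamma$ is the Boltzmann limit.

\emph{Gaussian limit.} For fixed $R$, the truncated sum uses words from an interval of indices of length at most $Jq$, with $J$ fixed. The first $p$ of these are independent. By (\ref{rng}), any other $X_i$ is an exclusive-or of some of them, with indices $i-jq-kp$ and $0\le j,k\le J$. Each summand thus depends on boundedly many independent variables, and each variable enters boundedly many summands. A joint cumulant vanishes unless its summands are connected through shared variables. Every cumulant of the sum is therefore $O(V)$, as in \cite{Janson}, and the normalised cumulants of order three or more tend to zero. This applies to any linear combination of observables. Together with (\ref{tail}) it proves (ii).

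Finally, apply (ii) to the time translates of the observables. The successive measurements converge to a stationary Gaussian sequence. Its covariances tend to zero at large time separation, by the absolute convergence shown above. The sequence is therefore ergodic, and (iii) follows. \qed

\paragraph{Range of validity.}
It is here that the couplings of the model enter.

\begin{proposition}\label{forget}
Condition (F) holds in the following cases.
\begin{itemize}
\item[(a)] $|\Delta|-|h|\ge g_0>0$ and $K\le K_0(g_0,z)$, for a suitable $K_0>0$. Here $\psi(R)\le Ce^{-cR}$ uniformly in these parameters, including $\Delta=-\infty$.
\item[(b)] The zero-field Ising model with any $K$ below the critical coupling $K_c$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By symmetry take $h\ge0$. Call a point \emph{regular} if its words produce the same update as at $K=0$, whatever the values of the parents. Each of the three acceptance thresholds moves by at most $2zK$, so a point is irregular with probability at most $\gamma=12zK$.

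Call two successive points at one site a \emph{reset} if both have $\sigma=-1$ and $U\ge e^{-g_0}$. This has probability $\kappa=(1-e^{-g_0})^2/4$. At $K=0$, such an update acts as $0\to-1\to+1\to+1$ if $\Delta<0$, and as $-1\to+1\to0\to0$ if $\Delta>0$. A reset made of regular points therefore determines the spin.

If the origin is undetermined, follow undetermined parents. From a regular point the next step is to $(x,t-1)$. From an irregular point there are $z+1$ choices. This gives a path of $n\ge cR$ distinct points in $B_R$. If $j$ of them are irregular, the others contain at least $(n-2j-1)/2$ disjoint successive pairs, none of which is a reset. Hence
\begin{align*}
\psi(R)&\le\sum_j\binom nj\big((z+1)\gamma\big)^j(1-\kappa)^{(n-2j-1)/2}\\
&=\frac1{\sqrt{1-\kappa}}\Big[\sqrt{1-\kappa}+\frac{(z+1)\gamma}{\sqrt{1-\kappa}}\Big]^n .
\end{align*}
The bracket is less than one for small $K$.

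(b) We adapt the argument of \cite{MO} to sweeps. Let $G_\ell^\pm$ be the Gibbs measures on $\{|x|\le\ell\}$ with $\pm$ boundary conditions, and let $m_\ell$ be the mean spin at the origin under $G^+_\ell$. For $K<K_c$ one has $m_\ell\le Ce^{-c\ell}$ (\cite{ABF}; see \cite{DRT} for this form).

The update is increasing in all parents. So $\psi(R)$ is the probability that the solutions $s^\pm$, with all outside spins equal to $\pm1$, differ at the origin. Sweeps in a fixed box form an ergodic Markov chain, so $\limsup\psi(R)\le m_\ell$ for every $\ell$. Thus $\psi(R)\to0$.

Now work in $B_{2R}$ and take $\ell\le R$. Let $\mathcal A$ be the event that $s^+=s^-$ on $\{|x|\le\ell\}$ at time $-R$. It fails with probability at most $(2\ell+1)^d\psi(R)$, and it is independent of the later words. So the probability that $\mathcal A$ fails and the origin is undetermined is at most $(2\ell+1)^d\psi(R)^2$.

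Run a third solution with $+$ spatial boundary, started from $G_{2R}^+$ at time $-2R$. It lies between $s^-$ and $s^+$. Its restriction $\zeta$ to $\{|x|\le\ell\}$ at time $-R$ is stochastically between $G_\ell^-$ and $G_\ell^+$. Let $\tilde s^\pm$ evolve from $\zeta$ in this smaller box with $\pm$ boundary. Then $\tilde s^-\le\tilde s^+$ always, and $\tilde s^-\le s^-\le s^+\le\tilde s^+$ on $\mathcal A$. By monotonicity and the stationarity of $G^\pm_\ell$, we have $\E\tilde s^+(0,0)\le m_\ell$ and $\E\tilde s^-(0,0)\ge-m_\ell$. Therefore
\[
\psi(2R)\le(2\ell+1)^d\psi(R)^2+m_\ell .
\]
Choosing $\ell=\min\{R,\lceil(2/c)\log(1/\psi(R))\rceil\}$ gives $\psi(2R)\le\psi(R)^{3/2}+Ce^{-cR}$ for large $R$. Since $3/2>\sqrt2$, iteration from a large $R$ yields $\psi(R)\le Ce^{-c'\sqrt R}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{size}(a).}
Different sites are independent, so only $x=0$ contributes. Let $I_t$ indicate that the spin at time $t$ is parallel to the field, and let $I'_t$ be the same indicator in layer $r$. A parallel proposal is always accepted. An antiparallel one is rejected when $U\ge\alpha$, which has probability $2\mu$.

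Let $\ell$ be the length of the run of antiparallel proposals ending at time $0$. Then $I_0=1$ exactly when all $\ell$ of them have $U\ge\alpha$. The event $A_\ell=\{\text{run length }\ell,\ I_0=1\}$ has probability $\mu^\ell/2$. Hence
\[
\bar I=\E I_0=\frac1{1+\alpha},\qquad \Var I_0=\alpha\bar I^2,\qquad \sum_{\ell>r}\mu^\ell=2\mu\bar I\mu^r .
\]

Given the words up to time $t$, the mean of $I_{t+1}-\bar I$ is $\mu(I_t-\bar I)$. The same holds for $I'$, since the later words of layer $r$ are independent of all earlier words of layer $0$. It follows that $\Cov(I_0,I'_\tau)=\mu^{|\tau|}\Cov(I_0,I'_0)$, where
\begin{equation}\label{runs}
\Cov(I_0,I_0')=\tfrac12\sum_{\ell\ge0}\mu^\ell\big(\E[I_0'\mid A_\ell]-\bar I\big).
\end{equation}

The word of layer $r$ at time $t$ is the exclusive-or of an even number of words of layer $0$. These lie at times from $t-r$ to $t$, both ends included. Given the words at times later than $-r$, the words of layer $r$ at times $t\le0$ are therefore still independent and uniform. So the terms with $\ell<r$ in (\ref{runs}) vanish. The remaining terms depend on the sign of $h$, because $\beta=0$ proposes $-1$ and $\beta=1$ proposes $+1$. Primes below refer to layer $r$.

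\emph{Case $h<0$.} The run consists of bits $\beta=1$. If $\ell>r$, then $\beta'_0=0$ and $I'_0=1$. If $\ell=r$, then $\beta'_0=1$, while $U'_0$ and all earlier words of layer $r$ remain independent and uniform. Thus $\E[I_0'\mid A_r]=2\mu\bar I$, and
\[
\Cov(I_0,I'_0)=\tfrac12\mu^r\big[(2\mu-1)\bar I+2\mu\bar I(1-\bar I)\big]=-\alpha^2\bar I^2\mu^r .
\]

\emph{Case $h>0$, $\alpha\ge\frac12$.} The run consists of bits $\beta=0$. If $\ell=r$, then $\beta'_0=1$ and $I'_0=1$. If $\ell>r$, then $\beta_0'=0$. In that case $U_0,\dots,U_{-r}$ all have leading bit $1$, so $U'_0<\frac12\le\alpha$ and $I'_0=0$. Thus
\[
\Cov(I_0,I_0')=\tfrac12\mu^r\big[1-\bar I-2\mu\bar I^2\big]=\tfrac12(1-2\bar I^2)\mu^r .
\]

Inserting these values in (\ref{err}) and dividing by $\Var I_0$ gives (\ref{chi}). For continuity, note that each truncated function is continuous in $L^2$ as the acceptance thresholds vary. By Proposition~\ref{forget}(a), the truncated series converge uniformly. \qed

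\paragraph{Proof of Theorem~\ref{size}(b).}
By Proposition~\ref{forget}(a), truncating at a large constant times $\log(1/\lambda)$ changes (\ref{err}) by $O(\lambda^2)$. The numbers of remaining terms and words are bounded by powers of $\log(1/\lambda)$. We write $\simeq$ for equality up to $O(\lambda^2\log^c(1/\lambda))$.

Call an acceptance number \emph{exceptional} if it lies outside the interval
\[
\big[\varepsilon e^{zK+|h|},\ e^{-2(zK+|h|)}\big).
\]
This has probability $O(\lambda)$. Put $\pi=-\sigma$ and $\rho(x,t)=\sigma(x,t)\sigma(x,t-1)$. A non-exceptional update sends $\pm1$ to $\pi$ and $0$ to $-\pi$, regardless of the neighbours. Without exceptional numbers, then, $s=\pi$. Let $f^0$ be the corresponding value of $f$, and let $g'$ and $g'^0$ denote the analogous quantities for $g$ in layer $r\ge1$ at $(x,\tau)$.

The signs $\pi(\cdot,0)$ are independent of all the $\rho$ and all the acceptance numbers. Hence $f^0$ is independent of layer $r$. Any acceptance number of layer $0$ is independent of any single one of layer $r$, so $\Cov(f-f^0,g'-g'^0)\simeq0$. As $g'^0$ is a function of the $\rho$, we obtain
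\begin{equation}\label{proj}
\Cov(f,g')\simeq\Cov\big(\E[f-f^0\mid\rho],\,g'^0\big).
\end{equation}

To first order we need only the effect of one exceptional number, at a point $(x,t)$. The local field there is
\[
H=h+K\sum_{e<0}\pi(x+e,t)+K\sum_{e>0}\pi(x+e,t-1).
\]
If $\rho(x,t)=-1$, the flip from $-\pi$ to $\pi$ is proposed. It is rejected with probability $|H|-\pi H+O(\lambda^2)$. If $\rho(x,t)=1$, the value $0$ is proposed and is accepted with probability $\varepsilon+O(\lambda^2)$, in which case $s(x,t+1)=-\pi(x,t+1)$. No other spin is affected. Use the subscript $x$ for values at $(x,0)$. Averaged over the acceptance numbers, the change in $s_x$ is then
\[
\delta s_x=(1-\rho_x)H_x-\pi_x\Big[(1-\rho_x)|H_x|+\tfrac\varepsilon2(1+\rho_x)+\varepsilon\big(1+\rho(x,-1)\big)\Big].
\]

Given the $\rho$, the $\pi_x$ are independent symmetric signs, and neither $H_x$ nor the square bracket depends on $\pi_x$. For a bond with $y=x+e$ and $e>0$, we also have $\E[H_x\pi_y\mid\rho]=K\rho_y$ and $\E[H_y\pi_x\mid\rho]=K$. Hence
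\[
\E[f-f^0\mid\rho]\simeq
\begin{cases}
h(1-\rho_x),& f=s_x,\\
-\tfrac\varepsilon2(1+\rho_x),& f=s_x^2,\\
K(1-\rho_x)\rho_y+K(1-\rho_y)=K(1-\rho_x\rho_y),& f=s_xs_y .
\end{cases}
\]

These expressions contain the $\rho$ at time $0$ only. The zeroth-order spin of layer $r$ at $(x,\tau)$ is minus a product of $\rho$'s at site $x$, including those at times $\tau$ and $\tau-r+1$. So (\ref{proj}) contributes only for $r=1$ and $\tau=0$, where that spin is $-\rho_x$. With $z/2$ bonds per site, we find
\begin{gather*}
C_1(Q,M;0)\simeq\tfrac\varepsilon2,\qquad C_1(M,Q;0)\simeq0,\\
C_1(M,M;0)\simeq h,\qquad C_1(B,B;0)\simeq-\tfrac z2K .
\end{gather*}
Substitution in (\ref{err}) gives (\ref{first}). \qed

\paragraph{Symmetry and related models.}
Formula (\ref{err}) also shows where no error will be seen. At $h=0$, reversing every $\sigma$ reverses the spins of layer $0$ and leaves all higher layers unchanged. Hence $C_r(F,G;\tau)=0$ for $r\ge1$ whenever $F$ is odd. In particular $\Err(M,M)=0$ wherever (F) holds. In zero field the limiting $P(M)$ is then correct, even when the specific heat or $P(M,Q)$ is wrong.

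A second rule holds at all temperatures and for any generator. In the three state Potts model, the cyclic proposal makes each update commute with $s\to s+1\pmod3$, whatever the words are. Suppose that the starting distribution has this symmetry and is independent of the seed. Then the three ordered phases have equal weight at all times. The same argument gives a symmetric $P(M)$ for the zero-field Ising algorithm that always proposes a flip. In the Blume-Capel model, by contrast, spin reversal must be accompanied by complementing the bits $\beta_n$, and (\ref{rng}) does not have that symmetry. This accounts for the null results of \cite{SW}, provided that their proposal rules, which they do not specify, were of these types.

\section{Conclusions}

We have obtained the limiting distribution sampled by sequential Metropolis updating with a two-tap shift register generator. At the non-resonant volumes allowed by (N), means and Gaussian fluctuations are correct. At the volumes $2^kp$, $2^kq$ and $2^k(p-q)$, the means are still correct but the fluctuations carry the error (\ref{err}). Neither a larger system nor a longer lag removes it while the resonance is maintained. A check of the mean energy, or of the symmetry of $P(M)$ in zero field, does not reveal it.

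The criterion is consistent with \cite{SW}. The three arrangements that showed an asymmetry there consumed 1000, 1279 and 250 numbers per sweep, in each case a power of two times the lag. We predict in addition that volumes such as $3p$ and $5p$ show no error of this order.

Several questions remain. The theorems are asymptotic, and we have not bounded the finite-size corrections for R250 itself. Formula (\ref{err}) holds for the Ising model at all $K<K_c$, but we have proved it nonzero only at weak coupling. Condition (F) is not expected to hold at a critical or tricritical point, so the $20\%$ asymmetry measured in \cite{SW} has still to be calculated.

\end{document}
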